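# A Quota of Tasks Identifies Present Bias from Timing Alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many deadlines come with a quota: applications to examine, problem sets to hand in, gym visits to log. Heidhues and Strack showed that the timing of a single task says nothing about time preferences when the payoff distribution is unknown. I show that a quota reverses this conclusion, with no instrument, payment or commitment offer. Among smooth log-concave payoff distributions with positive density at zero, completion rates point identify present bias $\beta$, perceived present bias $\hat\beta$ and the discount factor $\delta$. The only exception is a density that is flat at zero, and even then $\delta$ and the index $\lambda=\beta/(\hat\beta(2-\hat\beta))$ are identified. If the true $\delta$ is one, the analyst need not restrict the distribution at all: finitely many approximately known rates confine the parameters to an arbitrarily small set. In an arbitrarily heterogeneous population of such patient agents, one history per person identifies the distribution of $\lambda$, and hence the share of time-consistent people.

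## 1 Introduction

Procrastination is the best-known prediction of quasi-hyperbolic discounting (Laibson, 1997; O'Donoghue and Rabin, 1999, 2001), and records of when people finish their work are easy to obtain. Heidhues and Strack (2021) showed that such records can be uninformative. Their agent has one task, whose payoff is drawn each period from a fixed distribution that the analyst does not know. For any $\beta$ and $\delta$, any non-decreasing sequence of interior completion rates is generated by a sophisticated agent facing some distribution. They prove a similar result for naive agents.

The known ways around this problem use more data or stronger assumptions. Heidhues and Strack obtain bounds from elicited continuation values. Strack and Taubinsky (2021) find a related failure of identification for preference reversals and turn to willingness to pay. In dynamic discrete choice, Abbring, Daljord and Iskhakov (2025) and Tsubota (2026) identify the discounting of sophisticated agents from restrictions on utility, and Liu and Lin (2026) identify an exponential discount factor from variation over time. These three papers take the shock distribution as known. Heffetz, O'Donoghue and Schneider (2023) study the identification problem with several deadlines and with forgetting. To my knowledge, no earlier result recovers the degree of present bias, or of naivete, from completion times alone when the distribution is unknown.

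This paper does so by letting the agent have several identical tasks. With one task, each period adds one threshold, and the distribution can be bent to accommodate it. With a quota, the same range of thresholds is visited from many combinations of time and backlog, and one distribution has to explain them all.

Section 2 describes the model. Section 3 gives an example in which two tasks already reject patient time-consistent behavior under every distribution. Section 4 derives the agent's thresholds.

Section 5 studies the pace of work. A patient time-consistent agent with $k$ mandatory tasks and $n$ periods left works with probability close to $k/n$, whatever the distribution. A present-biased agent keeps this pace at no more than one value of $k/n$. The slope of her completion rate at that value is $\lambda$, which equals $\beta$ if she is naive and $1/(2-\beta)$ if she is sophisticated.

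Section 6 contains the main results. Theorem 2 identifies $(\beta,\hat\beta,\delta)$, for every $\delta\in(0,1]$, within a nonparametric class of smooth distributions. Theorem 3 shows that the behavior of a patient agent also excludes all other preferences under *arbitrary* distributions, using finitely many noisy completion rates. This is the class of alternatives against which one task excludes nothing.

Section 7 lets preferences and distributions differ arbitrarily across people. Section 8 states what remains open. Longer proofs are in the Appendix.

## 2 Setup

An agent has $T$ periods in which to complete $K$ tasks, at most one per period. In each period she observes a payoff $y$, drawn independently from a distribution $F$ with finite mean. She receives $y$ if she completes a task and zero otherwise. Write $S=1-F$. Each unfinished task yields $\theta/\delta$ in period $T+1$, where $\theta\in[-\infty,0]$. The tasks are mandatory if $\theta=-\infty$.

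Each self weights a payoff $j\ge1$ periods ahead by $\beta\delta^j$ and believes that later selves use $\hat\beta$ in place of $\beta$. I assume $0<\beta\le\hat\beta\le1$ and $0<\delta\le1$. The agent is *naive* if $\hat\beta=1$, *sophisticated* if $\hat\beta=\beta$, and *patient* if $\delta=1$. She plays the perception-perfect equilibrium in which indifferent selves wait. A *model* is a tuple $M=(\beta,\hat\beta,\delta,F,\theta)$. The case $K=1$ is the problem of Heidhues and Strack. O'Donoghue and Rabin (1999) consider repeated tasks with deterministic payoffs.

In *state* $(n,k)$ there are $k$ tasks outstanding and $n$ periods after the current one. The analyst observes the *completion rates* $p_{n,k}$, the probabilities of completing a task in the states with $1\le k\le n$. She knows no component of $M$.

A model is **regular** if the following conditions hold.

1. The penalty satisfies $\theta<0$.
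2. $F$ has a density $f$ that is positive and infinitely differentiable on an interval $D$ and zero elsewhere. Either $D$ is open and contains $0$, or $D=(\ell,0]$ with $\ell\ge-\infty$. I call the second case *pure cost*.
3. If $\hat\beta<1$, then $F$ and $S$ are log-concave.

Condition 3 holds whenever $f$ is log-concave. The density is **flat** if $f^{(j)}(0)=0$ for all $j\ge1$. Normal, logistic and extreme value payoffs of any mean and variance are regular and not flat. So are exponential and half-normal costs.

The index
$$\lambda=\frac{\beta}{\hat\beta(2-\hat\beta)}$$
appears throughout. Since $\beta(2-\beta)\le\hat\beta(2-\hat\beta)\le1$, we have
$$2-1/\lambda\le\beta\le\lambda\le 1. \tag{1}$$
In particular, $\lambda=1$ exactly when the agent is time-consistent.

## 3 An Example with Two Tasks

**Example 1.** Let the tasks be mandatory, let $\beta=\delta=1$, and let $F$ be arbitrary. Put $\mu=\mathbb E y$ and $d=\mathbb E(y-\mu)^+$. By backward induction, the agent's thresholds in states $(1,1)$, $(2,1)$ and $(2,2)$ are $\mu$, $\mu+d$ and $\mu-d$. Her threshold in state $(3,2)$ is
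$$\mu-d+\int_{\mu-d}^{\mu+d}S\;\le\;\mu+d\,(p_{2,2}+p_{1,1}-1).$$
For every $F$, therefore,
$$p_{1,1}+p_{2,2}\le1\quad\text{implies}\quad p_{3,2}\ge p_{1,1}.$$
A patient naive agent with $\beta=1/2$ and exponential costs has $p_{1,1}\approx0.393$, $p_{2,2}\approx0.495$ and $p_{3,2}\approx0.365$. No distribution makes a patient time-consistent agent behave this way.

## 4 Preliminary Analysis: The Agent's Thresholds

Define
$$H(x)=\mathbb E\big[(y-x)\mathbf 1_{y>\hat\beta x}\big]=\mathbb E(y-\hat\beta x)^+-(1-\hat\beta)xS(\hat\beta x),\qquad B(x)=x+H(x), \tag{2}$$
and set $B(-\infty)=\mathbb Ey$.

**Lemma 1 (Recursion).** *The completion rates are $p_{n,k}=S(\beta x_{n,k})$, where $x_{0,k}=\theta$ and*
$$x_{n+1,k}=\delta\,[B(x_{n,k})-H(x_{n,k-1})]. \tag{3}$$
*The last term is read as zero when $k=1$.*

*Proof.* Let $V_{n,k}$ be the perceived value of facing $n$ periods with $k$ tasks, discounted by $\delta$ alone. Put $x_{n,k}=\delta(V_{n,k}-V_{n,k-1})$. The self in state $(n,k)$ works if and only if $y>\beta x_{n,k}$. Earlier selves expect her to work if and only if $y>\hat\beta x_{n,k}$. Hence $V_{n+1,k}=\delta V_{n,k}+H(x_{n,k})$ and $V_{n,0}=0$, and differencing in $k$ gives (3). For mandatory tasks and $k=n+1$, use $V_{n+1,n+1}=\mathbb Ey+\delta V_{n,n}$. ∎

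In a regular model, for $\hat\beta x\in D$, let
$$\sigma(x)=-H'(x)=S(\hat\beta x)-(1-\hat\beta)\hat\beta x f(\hat\beta x).$$
Because $\beta\le\hat\beta$,
$$\Gamma(x):=S(\beta x)-\sigma(x)\quad\text{has the sign of }(1-\beta)x. \tag{4}$$
On the relevant range, $\sigma$ is the survival function of a virtual payoff.

**Lemma 2 (Virtual Payoffs).** *Let $M$ be regular. There are an open interval $I$ with $\hat\beta I\subseteq D$ and an integrable random variable $\xi$ with values in the closure of $I$, such that $\mathbb E\xi=B(\theta)$ and, on $I$,*
$$0<\sigma<1,\qquad\sigma'<0,\qquad\mathbb P(\xi>x)=\sigma(x),\qquad\mathbb E(\xi-x)^+=H(x).$$
*Zero is the right endpoint of $I$ in the pure-cost case and lies in $I$ otherwise.*

When $\delta=1$, equation (3) thus says that $x_{n+1,k}$ is the expected median of $x_{n,k}$, $\xi$ and $x_{n,k-1}$. Here $x_{n,0}$ is read as $+\infty$ and $x_{n,n+1}$ as $-\infty$. This is the recursion of Derman, Lieberman and Ross (1972). By induction, the thresholds of the observed states lie in $I$ and interlace strictly:
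$$x_{n,k}<x_{n+1,k}<x_{n,k-1}. \tag{5}$$

## 5 Present Bias Shows in the Pace of Work

For $\pi\in(0,1)$, let $X(\pi)$ be the $(1-\pi)$-quantile of $\xi$. The function $X$ is continuous, inverts $\sigma$ on $J=\sigma(I)$, and is constant on either side of $J$. Put
$$P(\pi)=S(\beta X(\pi)),\qquad q=S(0),\qquad m(\pi)=\tfrac12\pi(1-\pi),\qquad Y=(mX')'\ \text{ on }J.$$

**Theorem 1 (Pacing).** *Let $M$ be regular with $\delta=1$.*

*(i) As $n\to\infty$, $x_{n,k}-X(k/n)\to0$ and $p_{n,k}-P(k/n)\to0$, uniformly for $k/n$ in compact subsets of $(0,1)$.*

*(ii) If $\beta=1$, then $P(\pi)=\min\{\pi,S(\theta)\}$. If $\beta<1$, then $P(\pi)-\pi$ has the sign of $q-\pi$, and $P'(q)=\lambda$. The derivative is taken from the right if $q=0$.*

*(iii) Uniformly for $k/n$ in compact subsets of $J$,*
$$x_{n,k}=X(k/n)+Y(k/n)\frac{\log n}{n}+O(1/n). \tag{6}$$

To see why (ii) holds, note that a large backlog forces the agent to work on unpleasant days. Present bias makes her too reluctant to do so, and she falls behind. A small backlog lets her wait for pleasant days. She then takes them too eagerly and runs ahead.

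Given Lemma 2, part (i) is the quantile limit of Albright and Derman (1972). The logarithm in (iii) is the threshold counterpart of the logarithmic regret in online selection (Lueker, 1998; Bray, 2019). What matters here is its exact coefficient. The corresponding term in the observed rate $p_{n,k}$ is
$$P'\,\Big(m'+m\frac{X''}{X'}\Big)\frac{\log n}{n}.$$
Choice frequencies therefore reveal $X''/X'$, which fixes a cardinal scale for the unobserved payoffs.

## 6 Time Preferences Are Identified from Task Completion

### 6.1 Identification for Every Discount Factor

**Theorem 2 (Point Identification).** *Let $M$ and $M^\circ$ be regular models with the same completion rates. Then $\delta^\circ=\delta$ and $\lambda^\circ=\lambda$. If $f$ is not flat, then also $\beta^\circ=\beta$ and $\hat\beta^\circ=\hat\beta$.*

*If both discount factors are below one and $M$ is a pure-cost model, equality of the rates with $k\le2$ suffices.*

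Even with a flat density, the data decide whether the agent is time-consistent. They give $\beta$ exactly if she is known to be naive or known to be sophisticated, and they bound it by (1) otherwise. For instance, $\lambda=0.8$ implies $0.75\le\beta\le0.8$.

The exception for flat densities cannot be dropped.

**Example 2.** Let $F$ be uniform on $[-1,1]$, with mandatory tasks, $\delta=1$ and $\beta<\hat\beta<1$. The endpoints of $I$ are $\pm1/(2-\hat\beta)$, so all actual and perceived thresholds stay away from $\pm1$. The recursion for the actual thresholds $v=\beta x$ involves only $\beta\,\mathbb Ey=0$ and
$$\beta H(v/\beta)=\beta\,\mathbb Ey^+-\frac v2+\frac{v^2}{4\lambda}.$$
Change $(\beta,\hat\beta)$ slightly while holding $\lambda$ fixed, and move the mass near $\pm1$ symmetrically to restore $\beta\,\mathbb Ey^+$. No completion rate changes.

### 6.2 Arbitrary Distributions and Finite Data

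Theorem 2 uses infinitely many exact rates and compares smooth models. The impossibility result for one task concerns finite horizons and unrestricted distributions. The next theorem works on those terms.

**Theorem 3 (Robust Identification).** *Let $M$ be regular with $\delta=1$, and let $c,\varepsilon>0$. There are $N<\infty$ and $\eta>0$ with the following property. Suppose that $M^\circ$ is any model, regular or not, with $\beta^\circ,\delta^\circ\ge c$ and*
$$|p^\circ_{n,k}-p_{n,k}|\le\eta\qquad\text{for all }1\le k\le n\le N.$$
*Then $|\delta^\circ-1|<\varepsilon$ and $|\lambda^\circ-\lambda|<\varepsilon$. If $f$ is not flat, then also $|\beta^\circ-\beta|<\varepsilon$ and $|\hat\beta^\circ-\hat\beta|<\varepsilon$.*

The rival distribution may have atoms, gaps and heavy tails. Regularity and patience describe the true agent, and the analyst imposes neither. Since $c$ is arbitrary, the full array of rates identifies the parameters among all models. Since the rates of $M$ are continuous in $\delta$, the identified set is also small when the true $\delta$ is close enough to one.

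The proof rests on an ordinal fact: a rival that matches the rates must order its thresholds as the true model does. Its thresholds are then a monotone transformation of the true ones, and both arrays solve a recursion of the form (3). The logarithmic term in (6) forces the transformation to be affine. The rival's distribution is thereby pinned down on an interval, and the preference parameters follow.

## 7 Identification in a Heterogeneous Population

Field data usually contain one history for each of many different people. Suppose that each person's model is drawn from an unknown distribution over regular models with $\delta=1$. The components $\beta,\hat\beta,F,\theta$ may be related in any way, and the number of types is unrestricted. A person is given $T$ periods and $\lfloor\pi T\rfloor$ tasks, independently of her type, and is observed in this one problem.

**Theorem 4 (Heterogeneity).** *The population distributions of completion histories, for all $T$ and all rational $\pi\in(0,1)$, determine the population distribution of $\lambda$.*

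The share of time-consistent people is therefore identified. The distribution of $\beta$ is identified if everyone is naive or everyone is sophisticated. In general it lies between those of $2-1/\lambda$ and $\lambda$ in the sense of stochastic dominance.

The reason is that a person who falls behind passes through ever larger ratios $k/n$, so her single history traces out her own function $P$. Comparing two nearby quotas isolates the people who fall behind under the larger one only. For present-biased people in this group, the slope of $P$ near that quota is close to $\lambda$.

## 8 Discussion

Repeating a task is enough to separate present bias from the option value of waiting. It also separates actual from perceived present bias, although the agent never predicts her behavior or chooses a commitment. This suggests a use for data on quotas, such as those of the patent examiners studied by Frakes and Wasserman (2020). The informative statistic is how the rate of work responds to the backlog.

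The results have limits. Payoffs are independent and stationary, as in Heidhues and Strack, and their distribution must not depend on the backlog. Theorem 3 gives no bound on the horizon or precision needed. For $\delta$ well below one, I prove identification only among regular models. With heterogeneity I identify the distribution of $\lambda$, and the joint distribution of $(\beta,\hat\beta)$ remains open.

## Appendix

Write $g\simeq h$ if two smooth functions have the same Taylor series at $0$, one-sided where appropriate. By Rolle's theorem, this holds if they agree along a sequence of non-zero points tending to $0$.

**Lemma 3.** *Let $M$ be regular, let $0<\beta^\circ\le\hat\beta^\circ\le1$, and put $r=\beta\hat\beta^\circ/\beta^\circ$. Suppose that*
$$\sigma(x)\simeq S(rx)+(1-\hat\beta^\circ)\,rx\,S'(rx).$$
*Then $\lambda^\circ=\lambda$. If $f$ is not flat, then $(\beta^\circ,\hat\beta^\circ)=(\beta,\hat\beta)$.*

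**Proof of Lemma 3.** Put $e=1-\hat\beta$ and $e^\circ=1-\hat\beta^\circ$. Comparing coefficients gives $\hat\beta^j(1+je)=r^j(1+je^\circ)$ whenever $S^{(j)}(0)\ne0$. For $j=1$ this says $\lambda^\circ=\lambda$. If it also holds for some $j\ge2$, then $(1+je)/(1+e)^j$ takes the same value at $e$ and $e^\circ$. That function is strictly decreasing on $[0,\infty)$. Hence $e^\circ=e$, and so $\beta^\circ=\beta$. ∎

**Lemma 4.** *In every model:*

*(a) If $z\le z'\le0$, then $H(z)-H(z')\ge(z'-z)S(\beta z')$.*

*(b) If $0\le z\le z'$, then $B(z')-B(z)\ge(z'-z)F(\beta z)$.*

*(c) $0\le\mathbb E(y-z)^+-H(z)\le(1-\beta)|z|$. Hence $|H(z)-H(z')|\le|z-z'|+(1-\beta)\max\{|z|,|z'|\}$.*

**Proof of Lemma 4.** For $z\le z'$, let $A=\{\hat\beta z<y\le\hat\beta z'\}$. Then
$$H(z)-H(z')=(z'-z)S(\hat\beta z')+\mathbb E[(y-z)\mathbf 1_A],$$
$$B(z')-B(z)=(z'-z)F(\hat\beta z)+\mathbb E[(z'-y)\mathbf 1_A]. \tag{7}$$
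These give (a) and (b), since $\beta\le\hat\beta\le1$. The difference in (c) is the expectation of $|y-z|$ over draws between $z$ and $\hat\beta z$. ∎

**Proof of Lemma 2.** Put $t=\hat\beta x$ and $e=1-\hat\beta$. Let $I_0$ be the set of $x$ with $t\in D$ and $0<\sigma(x)<1$. For $t>0$ the condition on $\sigma$ reads $etf(t)/S(t)<1$. For $t<0$ it reads $e|t|f(t)/F(t)<1$. Both expressions are non-decreasing in $|t|$ by condition 3. So $I_0$ is an open interval, with $0$ placed as in the lemma.

On $I_0$ we have $\sigma'=-\hat\beta[(1+e)f+etf']$. If $e>0$, log-concavity gives $-f^2/S\le f'\le f^2/F$, so $etf'>-f$. Thus $\sigma'<0$ on $I_0$ in every case.

To the right of $I_0$, $H$ is non-decreasing and tends to $0$. To the left of $I_0$, $B$ is non-increasing. Hence $\inf_{I_0}H\le0$ and $\inf_{I_0}B\le B(\theta)$. Also $B(0)>B(\theta)$ by (7), and $H>0$ on the negative axis. Define
$$I=\{x\in I_0:H(x)>0,\ B(x)>B(\theta)\}.$$
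Then $0$ is placed as claimed, $H\to0$ at the right end of $I$, and $B\to B(\theta)$ at the left end.

Give $\xi$ the survival function $\sigma$ on $I$, with the remaining mass at the endpoints. No mass remains at an infinite endpoint, because the two limits just found are finite. Integration gives $\mathbb E(\xi-x)^+=H(x)$ and $\mathbb E\max\{\xi,x\}=B(x)$ on $I$. Letting $x$ fall to the left end gives $\mathbb E\xi=B(\theta)$. ∎

**Proof of Theorem 1.**

*(i)* Let $W_{n,k}=\sum_{j=1}^kx_{n,j}$. By (3) and Lemma 2,
$$W_{n+1,k}=\mathbb E\max\{W_{n,k},\,\xi+W_{n,k-1}\},\qquad W_{n,n}=n\,\mathbb E\xi.$$
So $W_{n,k}$ is the optimal value of sequentially selecting exactly $k$ of $n$ independent draws of $\xi$. It is at most $kx+n\mathbb E(\xi-x)^+$ for every $x$. At $x=X(k/n)$ this bound equals $n\int_0^{k/n}X$.

For $k=\lfloor\pi n\rfloor$, consider accepting draws in the top $\pi$-fraction of the distribution, randomizing at atoms, until the constraint binds. By the law of large numbers and integrability, this earns $n\int_0^\pi X-o(n)$. Thus $W_{n,\lfloor\pi n\rfloor}/n\to\int_0^\pi X$. Since $W_{n,k}$ is concave in $k$ by (5) and $X$ is continuous, the increments converge locally uniformly.

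*(ii)* If $\beta=1$, then $\xi$ is distributed as $\max\{y,\theta\}$, which gives the formula. Let $\beta<1$. On $J$ we have $P(\pi)-\pi=\Gamma(X(\pi))$, and (4) gives the sign. An endpoint of $J$ inside $(0,1)$ corresponds to a point $x\ne0$ with $\hat\beta x\in D$, so the sign is strict there too. It persists beyond $J$, where $P$ is constant. Finally, $\sigma'(0)=\hat\beta(2-\hat\beta)S'(0)$, so $P'(q)=\beta S'(0)/\sigma'(0)=\lambda$.

*(iii)* The map $(x,x')\mapsto B(x)-H(x')$ is increasing in both arguments on $I^2$. Thus (3) is a monotone difference scheme for a conservation law, as in Crandall and Majda (1980), and one can compare it with super- and subsolutions.

Fix a compact interval $J_0\subset J$, and choose $\eta>0$ such that its closed $3\eta$-neighborhood lies in $J$. On that neighborhood put $\omega(\pi)=c_0\operatorname{dist}(\pi,J_0)^4$ and $U=X\pm\omega$. Take $c_0>0$ so small that $U'<0$ and $U$ has values in $I$. For real $\kappa$ and $\pi=\kappa/n$, define
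$$Z^\pm(n,\kappa)=U(\pi)+Y(\pi)\frac{\log n}{n}\mp n^{-3/2}.$$
Let $d(\pi)=\pi-\sigma(U(\pi))$. Then $\pm d$ lies between two positive multiples of $\omega$, and $d'$, $\omega'$ and $\omega''$ are $O(\sqrt\omega)$. Taylor's formula gives
$$Z(n+1,\kappa)-B(Z(n,\kappa))+H(Z(n,\kappa-1))=\big[Z_n-H(Z)_\kappa\big]+\tfrac12\big[Z_{nn}+H(Z)_{\kappa\kappa}\big]+O(n^{-3}).$$
Up to errors of order $\sqrt\omega\,n^{-2}\log n+n^{-3}\log^2n$, the two terms on the right are
$$-\frac{d\,U'}{n}+\frac{Y}{n^2}\pm\frac{1}{2n^{5/2}}\qquad\text{and}\qquad\frac{\big((\pi^2-\pi+d)U'\big)'}{2n^2}=-\frac{Y}{n^2}.$$
The terms in $Y$ cancel. For any $\epsilon>0$,
$$\sqrt\omega\,n^{-2}\log n\le\epsilon\,\omega/n+\epsilon^{-1}n^{-3}\log^2n.$$
So for large $n$ the whole expression is positive for $Z^+$ and negative for $Z^-$.

Take $n_0$ large and put $L=\eta n_0$. I claim that
$$Z^-(n,k+L)\le x_{n,k}\le Z^+(n,k-L)$$
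whenever $n\ge n_0$ and $\operatorname{dist}(k/n,J_0)\le2\eta$. For $n=n_0$ this follows from (i), because the shift by $L$ gives a fixed margin. Where the distance is at least $\eta$ it also follows from (i), because $\omega$ gives a fixed margin. Every other state in the region has both of its predecessors in the region. The claim then follows by induction, from monotonicity and the signs just established.

For $k/n\in J_0$, both bounds equal the right side of (6). ∎

I prove Theorem 3 first because it covers the case $\delta=1$ of Theorem 2.

**Proof of Theorem 3.** Take any sequence of models $M^\circ$ with $\beta^\circ,\delta^\circ\ge c$ whose completion rates converge to $p_{n,k}$ in every state. It suffices to find a subsequence along which the parameters in the statement converge to the true ones.

I suppress the sequence index, pass to subsequences freely, and write $z_{n,k}$ for $x^\circ_{n,k}$. The true rates lie in $(0,1)$ and are strictly decreasing in the true thresholds. So for any states $s,s'$,
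$$x_s<x_{s'}\quad\text{implies}\quad z_s<z_{s'}\text{ eventually}. \tag{8}$$

*Step 1: Compactness.* In this step $O(1)$ means bounded along the sequence. Rescale the payoffs of each rival so that $z_{2,1}-z_{2,2}=1$, and put $a=z_{1,1}$. By (5) and (8), the thresholds $z_{2,1}$, $z_{2,2}$ and $z_{3,2}$ are within $1$ of $a$.

If $a\le0$, then
$$z_{2,1}-a\ge\delta^\circ H^\circ(a)\ge\delta^\circ(1-\beta^\circ)|a|\,p^\circ_{1,1}.$$
If $a>0$, then (7) gives
$$z_{2,1}-a=\delta^\circ[B^\circ(a)-B^\circ(\theta^\circ)]\ge\delta^\circ(1-\beta^\circ)a\,(1-p^\circ_{1,1}).$$
Hence $(1-\beta^\circ)a=O(1)$. Lemma 4(c) then gives a constant $C$ such that
$$|H^\circ(z)-H^\circ(a)|\le2|z-a|+C\quad\text{for all }z. \tag{9}$$
The recursion for $z_{3,2}$ now shows that $(1-\delta^\circ)a=O(1)$. The recursion for $z_{2,1}$ shows that $H^\circ(a)=O(1)$. By induction, $z_{n,1}-a=O(1)$ for each $n$. By (8), each $z_{n,k}-a$ is therefore bounded above.

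For a lower bound, use induction on $k$. By Theorem 1(i) and (5), $x_{n,k}>x_{1,1}$ for all large $n$, and for those $n$ the bound follows from (8). Now proceed downward in $n$. Suppose that $z_{n+1,k}-a$ and $z_{n,k-1}-a$ are bounded and that $z=z_{n,k}<a$. Then (3) gives $B^\circ(z)=a+O(1)$. By Lemma 4(c),
$$B^\circ(z)\le\mathbb E^\circ\max\{y,z\}=\mathbb E^\circ\max\{y,a\}-\int_z^aF^\circ=a+O(1)-\int_z^aF^\circ.$$
Since $F^\circ\ge1-p^\circ_{n,k}$ on $[\beta^\circ z,\infty)$, the quantity $a-\max\{z,\beta^\circ z\}$ is bounded above. It is at least $c(a-z)-O(1)$, so $a-z=O(1)$.

By a diagonal argument we may assume that, in every state,
$$z_s-a\to\zeta_s,\qquad H^\circ(z_s)\to h_s,$$
and that the sign of $z_s$ is eventually constant. We may also assume that $(\beta^\circ,\hat\beta^\circ,\delta^\circ)\to(\beta^*,\hat\beta^*,\delta^*)$ and $(1-\delta^\circ)a\to\gamma$. Then
$$\zeta_{n+1,k}=\delta^*(\zeta_{n,k}+h_{n,k}-h_{n,k-1})-\gamma,\qquad\zeta_{2,1}-\zeta_{2,2}=1. \tag{10}$$

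*Step 2: The discount factor.* Put $u_s=\sigma(x_s)$. By Theorem 1, $u_{n,k}-k/n\to0$ locally uniformly in $J$, so these points are dense in $J$.

By (8), $\zeta_s$ is non-increasing in $u_s$ across states with distinct $u_s$. There is a level $u_0\in[0,1]$ such that eventually $z_s\ge0$ if $u_s<u_0$, and $z_s\le0$ if $u_s>u_0$. By Lemma 4, $\zeta_s+h_s$ is monotone in $u_s$ below $u_0$, and $h_s$ is monotone above $u_0$.

With (9), this gives a non-increasing function $\varphi$ and a function $\psi$ of locally bounded variation on $J$, with the following property. If $u_s$ tends to $u$ strictly from one side, then $(\zeta_s,h_s)$ tends to the corresponding one-sided limit of $(\varphi,\psi)$. For all but countably many $u$, it tends to $(\varphi(u),\psi(u))$ whenever $u_s\to u$.

At such points, (10) gives $\varphi(u)=\delta^*\varphi(u)-\gamma$. The normalization in (10) shows that $\varphi$ is not constant. Hence $\delta^*=1$ and $\gamma=0$.

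*Step 3: A first-order identity.* For $\chi\in C_c^\infty(J)$, put $\Sigma_n=\sum_k\chi(k/n)\zeta_{n,k}$. Summing (10) by parts gives
$$\Sigma_{n+1}-\Sigma_n=\sum_k\Big[\chi\big(\tfrac k{n+1}\big)-\chi\big(\tfrac kn\big)\Big]\zeta_{n,k}+\sum_k\Big[\chi\big(\tfrac k{n+1}\big)-\chi\big(\tfrac{k+1}{n+1}\big)\Big]h_{n,k}.$$
Write $\pi=k/n$, $A_1=\frac12(\pi^2\chi')'$ and $A_2=((\pi-\frac12)\chi')'$. Taylor expansion yields
$$\Sigma_{n+1}-\Sigma_n=-\frac1n\sum_k\chi'(\pi)(\pi\zeta_{n,k}+h_{n,k})+\frac1{n^2}\sum_k(A_1\zeta_{n,k}+A_2h_{n,k})+O(n^{-2}). \tag{11}$$
The right side converges to $-\int\chi'(\pi\varphi+\psi)$, while $\Sigma_n/n\to\int\chi\varphi$. The two limits must agree for every $\chi$. Hence, for some primitive $\Phi$ of $\varphi$,
$$\pi\varphi(\pi)+\psi(\pi)=\Phi(\pi)\quad\text{almost everywhere}. \tag{12}$$

*Step 4: $\varphi$ is continuous.* Suppose that $\varphi$ jumps at $u$. Write $\varphi_\pm=\varphi(u\pm)$, $\psi_\pm=\psi(u\pm)$ and $\Delta=\varphi_--\varphi_+>0$. By (12), $\psi_+-\psi_-=u\Delta$. Call a state a *tie* if $u_{n,k}=u$.

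Suppose there are only finitely many ties. For large $n$, choose $k$ with $u_{n,k-1}<u<u_{n,k}$. Then (10) gives $\zeta_{n+1,k}\to\varphi_++u\Delta$. This is impossible, since the only possible limit points are $\varphi_-$ and $\varphi_+$.

So there is an infinite sequence of ties $(n,k)$. By (5), the states $(n,k-1)$ and $(n+1,k)$ approach $u$ from the left. The states $(n,k+1)$ and $(n+1,k+1)$ approach it from the right. The equations (10) for $\zeta_{n+1,k+1}$ and $\zeta_{n+1,k}$ give
$$h_{n,k}\to\psi_+,\qquad\zeta_{n,k}+h_{n,k}\to\varphi_-+\psi_-.$$
Thus $\zeta_{n,k}\to\varphi_--u\Delta$, which lies strictly between $\varphi_+$ and $\varphi_-$. Both gaps $\zeta_{n,k}-\zeta_{n,k+1}$ and $\zeta_{n,k-1}-\zeta_{n,k}$ therefore stay away from zero. Yet
$$h_{n,k+1}-h_{n,k}\to0,\qquad(\zeta+h)_{n,k-1}-(\zeta+h)_{n,k}\to0.$$
The completion rate at every tie is $P(u)\in(0,1)$. So the first limit contradicts Lemma 4(a) along ties with $z_{n,k}\le0$, and the second contradicts Lemma 4(b) along ties with $z_{n,k}\ge0$.

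Hence $\varphi$ is continuous, and we may take $\psi=\Phi-\pi\varphi$ everywhere. Monotonicity gives $\zeta_s=\varphi(u_s)$ in every state, and $h_s=\psi(u_s)$ whenever $u_s\ne u_0$. If $u_s=u_0$, the same equality follows from Lemma 4(c), because the limiting rival thresholds of nearby states are close to zero.

*Step 5: The transformation is affine.* I compute $\Sigma_n$ to order $\log n$ in two ways. Put $b=Y/X'$. By (6), locally uniformly in $J$,
$$u_{n,k}=\pi+b(\pi)\frac{\log n}n+O(1/n). \tag{13}$$

For the first computation, (12) gives
$$|\pi\zeta_{n,k}+h_{n,k}-\Phi(\pi)|\le|\pi-u_{n,k}|\,|\varphi(\pi)-\varphi(u_{n,k})|.$$
Since $\varphi$ is monotone, the sum of these errors over the support of $\chi$ is $O(n^{-1}\log^2n)$. The Riemann sums of the compactly supported $C^1$ function $\chi'\Phi$ have error $o(1/n)$. So (11) becomes
$$\Sigma_{n+1}-\Sigma_n=\int\chi\varphi+\frac1n\int(A_1\varphi+A_2\psi)+o(1/n).$$
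Substituting $\psi=\Phi-\pi\varphi$ and integrating by parts turns the last integral into $\int(m\chi')'\varphi$. Therefore
$$\Sigma_n=n\int\chi\varphi+\log n\int(m\chi')'\varphi+o(\log n).$$

For the second computation, insert (13) into $\Sigma_n=\sum_k\chi(k/n)\varphi(u_{n,k})$. As $\varphi$ is monotone, moving each argument by $O(1/n)$ changes the sum by $O(1)$. A change of variables then gives
$$\Sigma_n=n\int\chi(\pi)\,\varphi\Big(\pi+b(\pi)\frac{\log n}n\Big)d\pi+O(1)=n\int\chi\varphi-\log n\int(b\chi)'\varphi+O(1).$$

Comparing the two expansions yields $\int(m\chi'+b\chi)\,d\varphi=0$. Now $m\chi'+b\chi=(mX'\chi)'/X'$, and $mX'\chi$ ranges over all test functions. So the measure $d\varphi/X'$ has zero distributional derivative. It follows that $\varphi=\alpha X+\text{const}$, with $\alpha>0$. By (12), $\psi=\alpha H(X)+\text{const}$.

*Step 6: The preference parameters.* Rescale the rivals by $1/\alpha$ and shift $a$ by a constant. Then
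$$z_s-a\to x_s,\qquad H^\circ(z_s)\to H(x_s)+\text{const},$$
and $(1-\beta^\circ)a$ is still bounded. We may assume that $a$ converges in $[-\infty,\infty]$ and that
$$(1-\beta^\circ)(a+x)\to w(x),\qquad(1-\hat\beta^\circ)(a+x)\to\hat w(x).$$
The functions $w$ and $\hat w$ are affine, with slopes $1-\beta^*$ and $1-\hat\beta^*$, and $\hat w(x)$ lies between $0$ and $w(x)$.

By Helly's theorem, we may assume that $S^\circ(a+\cdot)$ converges to a non-increasing function $S^*$ at its continuity points. The completion rates converge and the $x_s$ are dense in $I$. Hence
$$S^*(x-w(x))=S(\beta x)\quad\text{on }I. \tag{14}$$

The monotonicity in Lemma 4(a) and (b) gives $H^\circ(a+x)\to H(x)+\text{const}$ for all $x\in I$, except possibly the point where $a+x\to0$. Passing to the limit in (2) shows that, outside a countable set,
$$H(x)=\text{const}-\int_0^{x-\hat w(x)}S^*-\hat w(x)\,S^*(x-\hat w(x)).$$
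Monotone functions are differentiable almost everywhere. So for almost all $x\in I$,
$$\sigma(x)=S^*(x-\hat w)+\hat\beta^*\hat w\,S^{*\prime}(x-\hat w). \tag{15}$$
By (14), this can be written as
$$\Gamma(x)=\big[S^*(x-w)-S^*(x-\hat w)\big]+\big[-\hat\beta^*\hat w\,S^{*\prime}(x-\hat w)\big].$$
Each bracket is zero or has the sign of $w(x)$. I claim that $w(0)=0$.

Suppose $w(0)>0$, and take $x<0$ close to zero. By (14), $S^*$ has negative slope near $x-w$. So the first bracket is positive if $\hat w\ne w$, and the second is positive if $\hat w=w$. This contradicts (4).

Suppose $w(0)<0$. By (14), the slope of $S^*$ is bounded away from zero on a left neighborhood of $-w(0)$. Let $x\uparrow0$. If $\hat w(0)\ne w(0)$, the first bracket stays away from zero. If $\hat w(0)=w(0)$, then $x-\hat w(x)$ lies in that neighborhood, and the second bracket stays away from zero. Both contradict $\Gamma(x)\to0$.

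Hence $w(0)=\hat w(0)=0$. Equation (14) now reads $S^*(\beta^*x)=S(\beta x)$. For small $x<0$, equation (15) is then the hypothesis of Lemma 3 for the pair $(\beta^*,\hat\beta^*)$. That lemma completes the proof. ∎

**Proof of Theorem 2.** If either model is patient, Theorem 3 shows that both are, and it gives the remaining conclusions. So let $\delta,\delta^\circ<1$.

The analysis below shows that $\lim_np_{n,1}$ is zero in the pure-cost case and positive otherwise. The two models are therefore in the same case. It also shows that $S^\circ(0)=S(0)$. We can thus define a smooth increasing function $\phi$ near zero, one-sided in the pure-cost case, by
$$S^\circ(\beta^\circ\phi(x))=S(\beta x).$$
Then $\phi(0)=0$, and we rescale $M^\circ$ so that $\phi'(0)=1$. Equality of the rates gives $x^\circ_{n,k}=\phi(x_{n,k})$ whenever $x_{n,k}$ is near zero. By Lemma 3, it suffices to prove
$$\delta^\circ=\delta,\qquad\phi(x)\simeq x,\qquad\sigma^\circ\simeq\sigma.$$

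*Case 1: Pure cost.* For $x<0$ we have $x\le B(x)<0$, and $H(x)=O(x^2)$ near zero. By (3), $\delta^{-n}x_{n,1}$ converges to a negative limit, and $x_{n,2}$ is negative and $O(\delta^n)$. So $p_{n,1}\to0$ and $p_{n+1,1}/p_{n,1}\to\delta$. Hence $\delta^\circ=\delta$.

Suppose that $\phi(x)-x$ or $H^\circ-H$ has a non-zero Taylor coefficient. Let $j\ge2$ be the lowest order at which this happens, and let $c_1$ and $c_2$ be the two coefficients of that order. The identity
$$\phi\big(\delta[B(x)-H(x')]\big)=\delta\big[B^\circ(\phi(x))-H^\circ(\phi(x'))\big]$$
holds for large $n$ at $(x,x')=(x_{n,1},0)$ and at $(x,x')=(x_{n,2},x_{n,1})$. Expanding it gives
$$(c_1\delta^j-\delta c_1-\delta c_2)\,x^j+\delta c_2\,(x')^j=O\big((|x|+|x'|)^{j+1}\big).$$
The first sequence forces the coefficient of $x^j$ to vanish. The second then forces $c_2=0$. Since $\delta^j\ne\delta$, also $c_1=0$, a contradiction. This case used only the rates with $k\le2$.

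*Case 2: Zero is interior to $D$.* I first find the limit of $x_{n,k}$ as $n\to\infty$ and the speed at which it is approached.

By Lemma 2, $\delta B$ has a unique fixed point $\bar x_1$ in $(0,\sup I)$. On $[0,\bar x_1]$ the map $\delta B$ is increasing and strictly convex, with slope at most $\nu=\delta B'(\bar x_1)<1$. For $x\le0$ we have $x+H(0)\le B(x)\le B(0)=H(0)$. Also $H\ge0$ below $\bar x_1$. By induction, every $x_{n,k}$ is smaller than $\bar x_1$.

Suppose that $H(x_{n,k-1})$ converges to a limit $\bar h<H(0)$, as it does for $k=1$. The lower bounds on $B$ show that $x_{n,k}$ eventually becomes positive and stays positive. By contraction, it converges to the fixed point $\bar x_k>0$ of $\delta(B-\bar h)$. For $k\ge2$ we have $\bar x_k<\bar x_{k-1}$, because this map sends $\bar x_{k-1}$ to $\delta\bar x_{k-1}$. So all the limits exist, and
$$\bar x_k=\delta[B(\bar x_k)-H(\bar x_{k-1})].$$
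Their limit $\bar x$ solves $\bar x=\delta\bar x$, so $\bar x_k\downarrow0$. In particular, $S(0)=\lim_k\lim_np_{n,k}$ is common to the two models.

By the implicit function theorem, $\bar x_k=G(\bar x_{k-1})$ for large $k$, where $G$ is smooth, $G(0)=0$, and
$$G'(x)=\frac{\delta\sigma(x)}{1-\delta+\delta\sigma(G(x))}.$$

Now put $\epsilon_{n,k}=\bar x_k-x_{n,k}$. Then $\epsilon_{n+1,1}/\epsilon_{n,1}\to\nu$, and for $k\ge2$,
$$\epsilon_{n+1,k}=(\delta B'(\bar x_k)+o(1))\,\epsilon_{n,k}+(\delta\sigma(\bar x_{k-1})+o(1))\,\epsilon_{n,k-1}.$$
Since $0<\delta B'(\bar x_k)<\nu$, induction on $k$ gives
$$\frac{\epsilon_{n+1,k}}{\epsilon_{n,k}}\to\nu,\qquad\frac{\epsilon_{n,k}}{\epsilon_{n,k-1}}\to R(\bar x_{k-1})\ \text{ for large }k,\qquad\text{where }R(x)=\frac{\delta\sigma(x)}{\nu-\delta+\delta\sigma(G(x))}.$$
The function $R$ is smooth and positive near zero, because $\nu>\delta B'(0)$.

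Next compare the two models. For large $k$ we have $\bar x_k^\circ=\phi(\bar x_k)$ and $\epsilon^\circ_{n,k}/\epsilon_{n,k}\to\phi'(\bar x_k)$. Hence $\nu^\circ=\nu$. Moreover,
$$G^\circ(\phi)\simeq\phi(G),\qquad R^\circ(\phi)\simeq R\,\frac{\phi'(G)}{\phi'}, \tag{16}$$
since both relations hold with equality at $\bar x_k$ for all large $k$. Differentiating the first gives
$$G^{\circ\prime}(\phi)\simeq G'\,\frac{\phi'(G)}{\phi'}. \tag{17}$$
At zero, this says that $\delta q/(1-\delta+\delta q)$ is the same in both models. Therefore $\delta^\circ=\delta$.

Divide (17) by the second relation in (16). The factor involving $\phi'$ cancels, and
$$\frac{G'}{R}=1-\frac{1-\nu}{1-\delta+\delta\sigma(G)}.$$
As $\nu<1$, we obtain $\sigma^\circ(\phi(G))\simeq\sigma(G)$. Since $G'(0)\ne0$, this gives $\sigma^\circ(\phi)\simeq\sigma$.

The formula for $G'$ now yields $G^{\circ\prime}(\phi)\simeq G'$, so (17) reduces to $\phi'(G)\simeq\phi'$. If the Taylor series of $\phi'$ had a first non-constant term, of order $j$, then $G'(0)^j$ would equal one. But $0<G'(0)<1$. Hence $\phi(x)\simeq x$ and $\sigma^\circ\simeq\sigma$. ∎

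**Proof of Theorem 4.** Fix an initial ratio $\pi$ and a ratio $\rho\in(\pi,1)$. Let $\hat P(\pi)$ be a person's frequency of work in her first $\lfloor\sqrt T\rfloor$ periods. Let $\hat P(\rho)$ be her frequency of work in the $\lfloor\sqrt T\rfloor$ periods after $k/n$ first reaches $\rho$, and set it to zero if there are not that many such periods. By Theorem 1(i), $\hat P(\pi)\to P(\pi)$ in probability for every type as $T\to\infty$.

Consider a type with $P(\pi)<\pi$. By Theorem 1(ii), $r-P(r)$ is bounded below by a positive constant on a neighborhood of $[\pi,\rho]$. In one period, the ratio $r=k/n$ changes by
$$\frac{r-\mathbf 1_{\text{work}}}{n-1}.$$
On that neighborhood its drift is therefore at least $c/n$, for some $c>0$ and all large $n$. Choose $c'>0$ with $c\log(1/c')>1$. The martingale part of $r$, accumulated while $n\ge c'T$, has variance $O(1/T)$. By Doob's inequality, the ratio reaches $\rho$ before $n$ falls to $c'T$, with probability tending to one. Hence $\hat P(\rho)\to P(\rho)$ in probability.

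By dominated convergence, the data thus determine the joint distribution of $(P(\rho),P(\rho'))$ on the event $\{P(\pi)<\pi\}$, for any $\rho,\rho'\in[\pi,1)$. By Theorem 1(ii), this event is $\{\bar q<\pi\}$, where $\bar q=q$ if $\beta<1$ and $\bar q=S(\theta)$ if $\beta=1$.

Take a grid $\pi_i=i/N$, and let $D_i=N[P(\pi_{i+1})-P(\pi_i)]$ for $1\le i\le N-2$. The distribution of $D_i$ is known on $\{\bar q<\pi_i\}$ and on $\{\bar q<\pi_{i-1}\}$. For every bounded continuous $g$, the data therefore determine
$$\sum_{i=1}^{N-2}\mathbb E\big[g(D_i)\,\mathbf 1_{\pi_{i-1}\le\bar q<\pi_i}\big].$$
For each type with $\bar q<1$, $P$ is continuously differentiable on a right neighborhood of $\bar q$. As $N\to\infty$, the sum therefore converges to $\mathbb E[g(P'(\bar q+))\mathbf 1_{\bar q<1}]$.

If $\beta<1$, then $\bar q<1$ and $P'(\bar q+)=\lambda\in(0,1)$. If $\beta=1$, then either $\bar q=1$ or $P'(\bar q+)=0$. So the distribution of $\lambda$ on $(0,1)$ is identified, and the remaining mass lies at $\lambda=1$. ∎

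## References

Abbring, J. H., Ø. Daljord and F. Iskhakov (2025). Identifying present-biased discount functions in dynamic discrete choice models. arXiv:2507.07286.

Albright, S. C. and C. Derman (1972). Asymptotic optimal policies for the stochastic sequential assignment problem. *Management Science* 19, 46–51.

Bray, R. L. (2019). Logarithmic regret in multisecretary and online linear programs with continuous valuations. arXiv:1912.08917.

Crandall, M. G. and A. Majda (1980). Monotone difference approximations for scalar conservation laws. *Mathematics of Computation* 34, 1–21.

Derman, C., G. J. Lieberman and S. M. Ross (1972). A sequential stochastic assignment problem. *Management Science* 18, 349–355.

Frakes, M. D. and M. F. Wasserman (2020). Procrastination at the Patent Office? *Journal of Public Economics* 183.

Heffetz, O., T. O'Donoghue and H. S. Schneider (2023). A note on the identification of present bias and forgetting from task-completion data. Federmann Center Discussion Paper 758.

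Heidhues, P. and P. Strack (2021). Identifying present bias from the timing of choices. *American Economic Review* 111. arXiv:1905.03959.

Laibson, D. (1997). Golden eggs and hyperbolic discounting. *Quarterly Journal of Economics* 112, 443–477.

Liu, H. and Z. Lin (2026). Identifying the discount factor in dynamic discrete choice with backward autoregressions. arXiv:2611.35350.

Lueker, G. S. (1998). Average-case analysis of off-line and on-line knapsack problems. *Journal of Algorithms* 29, 277–305.

O'Donoghue, T. and M. Rabin (1999). Doing it now or later. *American Economic Review* 89, 103–124.

O'Donoghue, T. and M. Rabin (2001). Choice and procrastination. *Quarterly Journal of Economics* 116, 121–160.

Strack, P. and D. Taubinsky (2021). Dynamic preference "reversals" and time inconsistency. NBER working paper.

Tsubota, T. (2026). Identifying dynamic discrete choice models with hyperbolic discounting. arXiv:2111.10721.
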